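\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diver}{div}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\ut}{\underline{t}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of global estimates for the fractional Laplacian
with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha\in(1,2)$ and let $b$ be a divergence free vector field of
critical size, possibly outside the Kato class. Jakubowski proved that for
small $r$ the fundamental solution of
$\partial_t u=\Delta^{\alpha/2}u-rb\cdot\nabla u$ is comparable, for all
times, with the isotropic stable density. We give a short proof. Halving
every time interval factorizes the terms of the perturbation series, and a
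single elementary integral then bounds all of them.
\end{abstract}

\begin{quote}
{\em keywords:} fractional Laplacian, divergence free drift, perturbation
series, Schur test.
\end{quote}

\section{Introduction}

Fix a dimension $d\ge1$ and $\alpha\in(1,2)$. The isotropic $\alpha$-stable
process has the transition density $p(t,x,y)=p(t,y-x)$, where
\[
p(t,x)=(2\pi)^{-d}\int_{\RR^d}e^{-ix\cdot\xi}e^{-t|\xi|^\alpha}\,d\xi,
\qquad t>0,\ x\in\RR^d .
\]
Its generator $\Delta^{\alpha/2}$ acts on $C_c^\infty(\RR^d)$ as the Fourier
multiplier $-|\xi|^\alpha$.

We consider a vector field $b\colon\RR^d\to\RR^d$ such that, for some $C_b>0$,
\begin{align}
&\int_{\RR^d}p(t,x,y)|b(y)|\,dy\le C_b\,t^{1/\alpha-1},
\qquad t>0,\ x\in\RR^d, \label{size}\\
&\int_{\RR^d}b(y)\cdot\nabla f(y)\,dy=0,
\qquad f\in C_c^\infty(\RR^d). \label{div}
\end{align}
The first condition makes $b$ locally integrable, and the second says that
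$\diver b=0$ as a distribution. The model case is the planar vortex
$b(y)=|y|^{-\alpha}(y_2,-y_1)$. The following theorem of Jakubowski
\cite[Theorem 1]{J} concerns the equation
\begin{equation}\label{pde}
\partial_tu-\Delta^{\alpha/2}u+rb\cdot\nabla u=0 .
\end{equation}

\begin{thm}\label{main}
There is $R=R(d,\alpha,C_b)>0$ with the following property. For every
$r\in[0,R]$ one can find a function $\tp(t,x,y)$ such that
\begin{equation}\label{weak}
\int_s^\infty\!\!\int_{\RR^d}\tp(u-s,x,z)
\bigl(\partial_u+\Delta_z^{\alpha/2}+rb(z)\cdot\nabla_z\bigr)\phi(u,z)
\,dz\,du=-\phi(s,x)
\end{equation}
whenever $\phi\in C_c^\infty(\RR\times\RR^d)$, $s\in\RR$, $x\in\RR^d$, and
\begin{equation}\label{bounds}
\tfrac12\,p(t,x,y)\le\tp(t,x,y)\le\tfrac32\,p(t,x,y),
\qquad t>0,\ x,y\in\RR^d .
\end{equation}
\end{thm}

\noindent
In view of \eqref{div}, the identity \eqref{weak} means that
$(t,z)\mapsto\tp(t,x,z)$ is a fundamental solution of \eqref{pde}. The
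purpose of this note is to give a simpler proof of Theorem~\ref{main}.

For drifts in the Kato class, with arbitrary divergence, Bogdan and
Jakubowski \cite{BJ} obtained comparability with $p$ on bounded time
intervals by summing a perturbation series. Time-dependent drifts were
treated in \cite{JS}. Condition \eqref{size} is invariant under the stable
scaling and does not imply the Kato condition. It is not sufficient without
\eqref{div}: for the Hardy drift $\kappa y|y|^{-\alpha}$ the sharp estimates
contain a singular weight \cite{KSS}. Maekawa and Miura \cite{MM1,MM2} studied
more general non-local equations with divergence free drift by the methods of
Nash and Davies, and obtained existence, continuity and upper bounds for
fundamental solutions.

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{J}. It also uses the perturbation series, whose terms need no longer
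converge absolutely as integrals over space and time. The time simplex of the
$n$-th term is divided there into $n+1$ regions, and second derivatives of $p$
are estimated on the mixed regions. This yields a quadratic recursive
inequality, which is resolved with the Motzkin numbers.

We sum the same series, but we need no division of the simplex, no second
derivatives and no recursive inequality. Let $P_t$ be the operator with kernel
$p(t,x,y)$ and let $B=b\cdot\nabla$. The $n$-th term is an integral, over
$t_0+\dots+t_n=t$, of the operators
\begin{equation}\label{idea}
P_{t_0}BP_{t_1}\cdots BP_{t_n}
=P_{t_0/2}\bigl(P_{t_0/2}BP_{t_1/2}\bigr)\cdots
\bigl(P_{t_{n-1}/2}BP_{t_n/2}\bigr)P_{t_n/2}.
\end{equation}
On the right, the brackets can be estimated independently of one another.
Since $B$ is antisymmetric, in each bracket we may let the gradient act on
the factor with the longer time. The $i$-th bracket then costs a constant
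times $k(t_{i-1},t_i)$, where
\begin{equation}\label{k}
k(s,t)=(s\wedge t)^{1/\alpha-1}(s\vee t)^{-1/\alpha},\qquad s,t>0 .
\end{equation}
The function $t^{-1/2}$ is an eigenfunction of the kernel $k$, so the time
integrals grow at most geometrically in $n$.

Several ingredients are borrowed. The series and the 3P inequality come from
\cite{BJ}. The integration by parts, and the idea of integrating in space
before taking absolute values, come from \cite{J}. Testing a kernel of degree
$-1$ on $t^{-1/2}$ is Schur's method for Hilbert's inequality
\cite[Chapter IX]{HLP}, and estimating a long product through neighbouring
pairs is familiar from the Cotlar--Stein lemma. The passage from the series to
\eqref{weak} is the usual telescoping argument, cf.\ \cite{JS}. Our
contribution is the use of \eqref{idea} together with Schur's method. The only
estimates we quote are the standard bounds \eqref{p} and \eqref{grad} for the
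unperturbed density.

Section 2 contains the estimate of one bracket and the estimate of the time
integral. They are combined in Section 3, and Theorem~\ref{main} is deduced in
Section 4. Functions are assumed to be Borel, $\wedge$ and $\vee$ stand for
minimum and maximum, and the constants $C_1,C_2,C_3$ depend only on $d$ and
$\alpha$.

\section{Preliminaries}

The density $p(t,x,y)$ is smooth, is symmetric in $x$ and $y$, and satisfies
the Chapman--Kolmogorov equation. Moreover, for $t>0$ and $x\in\RR^d$,
\begin{gather}
C_1^{-1}\Bigl[t^{-d/\alpha}\wedge\frac{t}{|x|^{d+\alpha}}\Bigr]
\le p(t,x)\le
C_1\Bigl[t^{-d/\alpha}\wedge\frac{t}{|x|^{d+\alpha}}\Bigr], \label{p}\\
|\nabla_xp(t,x)|\le C_2\,t^{-1/\alpha}p(t,x); \label{grad}
\end{gather}
see \cite{BJ}. We include the short proof of the 3P inequality of \cite{BJ}.

\begin{lem}[3P]\label{3P}
For $s,t>0$ and $x,y,z\in\RR^d$,
\[
p(s,x,z)p(t,z,y)\le C_3\,p(s+t,x,y)\,[p(s,x,z)+p(t,z,y)].
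\]
\end{lem}

\begin{proof}
We have $s\vee t\ge(s+t)/2$ and $|x-z|\vee|z-y|\ge|x-y|/2$. Hence \eqref{p}
gives $p(s,x,z)\wedge p(t,z,y)\le 2^{d+\alpha}C_1^2\,p(s+t,x,y)$. Multiply
this by $p(s,x,z)\vee p(t,z,y)$.
\end{proof}

\noindent
Lemma~\ref{3P} and \eqref{size} imply
\begin{equation}\label{pbp}
\int_{\RR^d}p(s,x,z)|b(z)|p(t,z,y)\,dz
\le 2C_3C_b\,(s\wedge t)^{1/\alpha-1}p(s+t,x,y).
\end{equation}
In particular, by \eqref{grad}, the kernel of $P_sBP_t$ is given by the
absolutely convergent integral
\[
K(s,t,x,y)=\int_{\RR^d}p(s,x,z)\,b(z)\cdot\nabla_zp(t,z,y)\,dz .
\]
The next lemma is the only place in the proof where \eqref{div} is used.

\begin{lem}\label{bracket}
Let $C_4=2C_2C_3C_b$. For $s,t>0$ and $x,y\in\RR^d$,
\[
|K(s,t,x,y)|\le C_4\,k(s,t)\,p(s+t,x,y).
\]
\end{lem}

\begin{proof}
If $s\le t$, this follows at once from \eqref{grad} and \eqref{pbp}. Suppose
that $s>t$, and put $F(z)=p(s,x,z)p(t,z,y)$. By \eqref{grad} and \eqref{pbp},
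both $F|b|$ and $|\nabla F||b|$ are integrable. Take $g\in C_c^\infty(\RR^d)$
with $g(0)=1$, apply \eqref{div} to $f(z)=g(z/m)F(z)$, and let $m\to\infty$.
Dominated convergence gives $\int b\cdot\nabla F\,dz=0$, that is,
\[
K(s,t,x,y)=-\int_{\RR^d}\nabla_zp(s,x,z)\cdot b(z)\,p(t,z,y)\,dz .
\]
Now \eqref{grad} and \eqref{pbp} apply again, this time with the factor
$s^{-1/\alpha}$.
\end{proof}

We turn to the time variables. For $\ut=(t_0,\dots,t_n)\in(0,\infty)^{n+1}$ we
write $|\ut|=t_0+\dots+t_n$. The simplex $T_n(t)=\{\ut:|\ut|=t\}$ is equipped
with the measure $d\sigma=dt_1\dots dt_n$, which for $n=0$ means the unit mass
at $t_0=t$. Thus, for nonnegative or integrable $f$,
\begin{equation}\label{slices}
\int_0^\infty\!\!\int_{T_n(t)}f\,d\sigma\,dt
=\int_{(0,\infty)^{n+1}}f\,dt_0\dots dt_n .
\end{equation}

\begin{lem}\label{schur}
Let $\Lambda=4\alpha/(2-\alpha)$. For $n\ge1$ and $t>0$,
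\[
\int_{T_n(t)}\prod_{i=1}^nk(t_{i-1},t_i)\,d\sigma\le2\Lambda^n .
\]
\end{lem}

\begin{proof}
Since $1/\alpha>1/2$, for every $s>0$ we have
\begin{align}
\int_0^\infty k(s,u)u^{-1/2}\,du
&=s^{-1/\alpha}\int_0^su^{1/\alpha-3/2}\,du
+s^{1/\alpha-1}\int_s^\infty u^{-1/\alpha-1/2}\,du \notag\\
&=\Lambda s^{-1/2}. \label{eigen}
\end{align}
The integral in the lemma is $n$-dimensional and its integrand is homogeneous
of degree $-n$. Its value $I_n\in[0,\infty]$ is therefore independent of $t$,
and we may average it over $t\in(0,1)$. If $|\ut|<1$, then $t_0<1$ and
$1\le t_n^{-1/2}$. So, by \eqref{slices},
\[
I_n\le\int_0^1\!\int_{(0,\infty)^n}\prod_{i=1}^nk(t_{i-1},t_i)\;
t_n^{-1/2}\,dt_n\dots dt_1\,dt_0
=\Lambda^n\int_0^1t_0^{-1/2}\,dt_0=2\Lambda^n ,
\]
where \eqref{eigen} was used successively in $t_n,\dots,t_1$.
\end{proof}

\section{Perturbation series}

We first write down the kernel of the operator \eqref{idea}.

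\begin{df}
Let $q_0=p$. For $n\ge1$, $\ut\in(0,\infty)^{n+1}$ and $x,y\in\RR^d$, let
\begin{equation}\label{q}
q_n(\ut,x,y)=\int_{(\RR^d)^n}p(t_0,x,z_1)
\prod_{i=1}^n\bigl[b(z_i)\cdot\nabla_{z_i}p(t_i,z_i,z_{i+1})\bigr]
\,dz_1\dots dz_n ,
\end{equation}
where $z_{n+1}=y$.
\end{df}

\noindent
For fixed $\ut$, the integral converges absolutely: by \eqref{grad} and $n$
applications of \eqref{pbp},
\begin{equation}\label{abs}
\int_{(\RR^d)^n}p(t_0,x,z_1)\prod_{i=1}^n|b(z_i)|\,t_i^{-1/\alpha}
p(t_i,z_i,z_{i+1})\,dz_1\dots dz_n<\infty .
\end{equation}

\begin{lem}\label{product}
For $n\ge0$, $\ut\in(0,\infty)^{n+1}$ and $x,y\in\RR^d$,
\[
|q_n(\ut,x,y)|\le(2C_4)^n\,p(|\ut|,x,y)\prod_{i=1}^nk(t_{i-1},t_i).
\]
\end{lem}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. We substitute into \eqref{q} the
identities
\begin{align*}
p(t_0,x,z_1)&=\int_{\RR^d}p(\tfrac{t_0}2,x,w_0)\,
p(\tfrac{t_0}2,w_0,z_1)\,dw_0,\\
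\nabla_{z_i}p(t_i,z_i,z_{i+1})&=\int_{\RR^d}
\nabla_{z_i}p(\tfrac{t_i}2,z_i,w_i)\,p(\tfrac{t_i}2,w_i,z_{i+1})\,dw_i .
\end{align*}
Differentiation under the integral sign is allowed because
$\nabla p(t_i/2,\cdot)$ is bounded. The resulting integral over all $z_i$ and
$w_i$ converges absolutely, since \eqref{grad} and the Chapman--Kolmogorov
equation bound it by a multiple of \eqref{abs}. We may thus integrate in the
variables $z_i$ first. Each $z_i$ occurs only in the factor
$p(\frac{t_{i-1}}2,w_{i-1},z_i)\,b(z_i)\cdot\nabla_{z_i}p(\frac{t_i}2,z_i,w_i)$,
so $q_n(\ut,x,y)$ equals
\[
\int_{(\RR^d)^{n+1}}p(\tfrac{t_0}2,x,w_0)
\Bigl[\prod_{i=1}^nK(\tfrac{t_{i-1}}2,\tfrac{t_i}2,w_{i-1},w_i)\Bigr]
p(\tfrac{t_n}2,w_n,y)\,dw_0\dots dw_n .
\]
Apply Lemma~\ref{bracket} to every $K$, noting that $k(s/2,t/2)=2k(s,t)$. What
remains is a convolution of stable densities whose times add up to $|\ut|$,
and this is $p(|\ut|,x,y)$.
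\end{proof}

Lemmas~\ref{schur} and~\ref{product} give the required control of the series.

\begin{cor}\label{terms}
Let $A=2C_4\Lambda$. For $n\ge0$, $t>0$ and $x,y\in\RR^d$,
\begin{equation}\label{geom}
\int_{T_n(t)}|q_n(\ut,x,y)|\,d\sigma\le2A^np(t,x,y).
\end{equation}
Consequently the functions $p_n(t,x,y)=\int_{T_n(t)}q_n(\ut,x,y)\,d\sigma$ are
well defined, $p_0=p$, and $|p_n|\le2A^np$.
\end{cor}

\section{Proof of Theorem 1}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R=1/(5A)$. For $0\le r\le R$ we set
\[
\tp=p+\sum_{n=1}^\infty r^np_n .
\]
By Corollary~\ref{terms}, $|\tp-p|\le2\sum_{n\ge1}5^{-n}p=p/2$. This is
\eqref{bounds}.

In proving \eqref{weak} we may assume that $s=0$, after translating $\phi$ in
time. Fix $x$, put $\psi=\partial_u\phi+\Delta_z^{\alpha/2}\phi$, and write
\[
\langle h,f\rangle=\int_0^\infty\!\!\int_{\RR^d}h(u,x,z)f(u,z)\,dz\,du .
\]
The functions $\psi$, $\nabla\psi$ and $\nabla\phi$ are bounded and continuous,
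and vanish for large $u$. Together with \eqref{size}, this gives
\begin{equation}\label{finite}
\langle p,|\psi|+|b\cdot\nabla\phi|\rangle<\infty .
\end{equation}
Taking the Fourier transform in $z$, we see that
$\int p(t,z,y)\psi(u+t,y)\,dy$ is the $t$-derivative of
$\int p(t,z,y)\phi(u+t,y)\,dy$. Therefore
\begin{equation}\label{free}
\int_0^\infty\!\!\int_{\RR^d}p(t,z,y)\psi(u+t,y)\,dy\,dt=-\phi(u,z),
\qquad u\in\RR,\ z\in\RR^d .
\end{equation}
In particular, $\langle p,\psi\rangle=-\phi(0,x)$. We claim that
\begin{equation}\label{step}
\langle p_n,\psi\rangle=-\langle p_{n-1},b\cdot\nabla\phi\rangle,
\qquad n\ge1 .
\end{equation}

Fix $\ut'=(t_0,\dots,t_{n-1})$ and let $u=|\ut'|$. The function
$z\mapsto q_{n-1}(\ut',x,z)b(z)$ is integrable, by Lemma~\ref{product} and
\eqref{size}, and \eqref{q} reads
\[
q_n(\ut',t_n,x,y)=\int_{\RR^d}q_{n-1}(\ut',x,z)\,
b(z)\cdot\nabla_zp(t_n,z,y)\,dz .
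\]
We multiply by $\psi(u+t_n,y)$ and integrate in $y$. As
$\nabla_zp=-\nabla_yp$ is integrable in $y$, Fubini's theorem and integration
by parts yield
\begin{multline*}
\int_{\RR^d}q_n(\ut',t_n,x,y)\psi(u+t_n,y)\,dy\\
=\int_{\RR^d}q_{n-1}(\ut',x,z)\,b(z)\cdot
\int_{\RR^d}p(t_n,z,y)\nabla\psi(u+t_n,y)\,dy\,dz .
\end{multline*}
The inner integral is bounded and vanishes for large $t_n$, so we can
integrate in $t_n$ under the integral in $z$. By \eqref{free}, applied to the
spatial derivatives of $\phi$,
\[
\int_0^\infty\!\!\int_{\RR^d}q_n(\ut',t_n,x,y)\psi(u+t_n,y)\,dy\,dt_n
=-\int_{\RR^d}q_{n-1}(\ut',x,z)\,b(z)\cdot\nabla\phi(u,z)\,dz .
\]
Finally we integrate over $\ut'\in(0,\infty)^n$. By \eqref{slices},
\eqref{geom} and \eqref{finite}, both sides are absolutely convergent multiple
integrals, and they are equal to the two sides of \eqref{step}.

Multiply \eqref{step} by $r^n$ and sum over $n\ge1$. Corollary~\ref{terms} and
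\eqref{finite} allow us to sum under the integrals. Adding
$\langle p,\psi\rangle=-\phi(0,x)$, we obtain
\[
\langle\tp,\psi\rangle=-\phi(0,x)-r\langle\tp,b\cdot\nabla\phi\rangle ,
\]
which is \eqref{weak}.
\end{proof}

\begin{rem}
The proof also works, without change, for $\alpha=1$, a case excluded in
\cite{J}. Indeed, \eqref{p} and \eqref{grad} can be read off the formula
$p(t,x)=c_d\,t(t^2+|x|^2)^{-(d+1)/2}$, and the rest of the argument uses only
$1\le\alpha<2$. Here $k(s,t)=1/(s\vee t)$, $\Lambda=4$, and \eqref{size} means
that $|b|\le C_b$ almost everywhere. So Theorem~\ref{main} holds for
$\Delta^{1/2}$ and every bounded divergence free $b$. For H\"older continuous
drifts with arbitrary divergence, two-sided estimates on bounded time
intervals were proved in \cite{XZ}.
\end{rem}

\end{document}
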